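\documentclass[12pt,reqno,a4paper]{amsart}
\usepackage{amssymb}

\title[Robin eigenvalues for a large complex parameter]{Asymptotics of Robin eigenvalues\\ for a large complex parameter}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Sch}{\mathfrak{S}}
\DeclareMathOperator{\divergence}{div}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\begin{abstract}
We study the conjecture of B\"ogli, Kennedy and Lang on the Robin eigenvalues as the boundary parameter $\alpha$ tends to infinity in $\C$. Away from the imaginary axis we prove that the eigenvalues near $-\alpha^2$ obey a Weyl law on every bounded Lipschitz domain. On $C^1$ domains, every branch which is holomorphic in a sector either behaves like $-\alpha^2$ or converges to a Dirichlet eigenvalue. Near the imaginary axis we disprove both halves of the conjecture.
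\end{abstract}

\maketitle

\section{Introduction and Main Results}

This paper concerns the Robin problem
\begin{equation}\label{eq:robin}
\begin{aligned}
-\Delta u&=\lambda u&\quad&\text{in $\Omega$},\\
\partial_\nu u&=\alpha u&&\text{on $\Gamma:=\partial\Omega$},
\end{aligned}
\end{equation}
where $\Omega\subset\R^N$, $N\geq2$, is a bounded Lipschitz domain and $\alpha$ is large and complex. The associated operator has compact resolvent and depends holomorphically on $\alpha$. We count its eigenvalues with algebraic multiplicity. A \emph{branch} is an analytic function of $\alpha$, possibly multivalued with algebraic branch points, whose values are eigenvalues. Along a path we always choose its values continuously.

Daners and Kennedy \cite{DK} proved that on a $C^1$ domain the $n$th eigenvalue behaves like $-\alpha^2$ as $\alpha\to+\infty$. For complex $\alpha$ there is no variational principle. B\"ogli, Kennedy and Lang \cite[Conjecture~1.2]{BKL} (see also \cite{KL}) conjectured the following as $|\alpha|\to\infty$; their $\alpha$ has the opposite sign to ours.
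\begin{itemize}
\item[(a)] If $\re\alpha\to+\infty$, then infinitely many branches diverge and the others converge to Dirichlet eigenvalues. On a smooth domain each divergent branch behaves like $-\alpha^2$.
\item[(b)] If $\re\alpha$ is bounded above, then every branch converges to a Dirichlet eigenvalue.
\end{itemize}
Our first two theorems establish this picture away from the imaginary axis. We say that $\alpha\to\infty$ \emph{non-tangentially} if $|\arg\alpha|\leq\theta_0$ for some fixed $\theta_0<\pi/2$.

\begin{theorem}\label{th:weyl}
Let $\Omega$ be a bounded Lipschitz domain and $f\in C_c(\C\setminus[0,\infty))$. Suppose that $|\alpha|\to\infty$ and $\alpha/|\alpha|\to\zeta$. If $\re\zeta>0$, then
\[
\frac1{|\alpha|^{N-1}}\sum_{\lambda}f\Bigl(\frac{\lambda}{|\alpha|^2}\Bigr)\longrightarrow\frac{|\Gamma|}{(2\pi)^{N-1}}\int_{\R^{N-1}}f(|\xi|^2-\zeta^2)\,d\xi,
\]
where the sum runs over the eigenvalues of \eqref{eq:robin}. If $\re\zeta\leq0$, the limit is zero.
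\end{theorem}

In particular, for every $n$ the $n$th closest eigenvalue to $-\alpha^2$ is $-\alpha^2+o(|\alpha|^2)$ as $\alpha\to\infty$ non-tangentially.

\begin{theorem}\label{th:c1}
Let $\Omega$ be a bounded domain of class $C^1$.
\begin{itemize}
\item[(i)] For $\re\alpha>0$ list the eigenvalues $\lambda_n(\alpha)$ in order of increasing $\re(\lambda/\alpha)$. Then for every $n\geq1$
\[
\frac{\lambda_n(\alpha)}{-\alpha^2}\longrightarrow1\qquad\text{as $\alpha\to\infty$ non-tangentially.}
\]
\item[(ii)] Let $\lambda(\alpha)$ be a branch which is holomorphic in a sector $S=\{|\alpha|>R,\ \theta_1<\arg\alpha<\theta_2\}$, where $0\leq\theta_1<\theta_2\leq\pi$. As $\alpha\to\infty$ in closed subsectors, either $\lambda(\alpha)$ converges to a Dirichlet eigenvalue, or $\lambda(\alpha)/(-\alpha^2)\to1$. The second case can occur only if $\theta_2\leq\pi/2$.
\item[(iii)] The same alternative holds as $\alpha\to+\infty$ for every branch which is real-analytic on a half-line $(R,\infty)$.
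\end{itemize}
\end{theorem}

Sectors in the lower half-plane are covered by complex conjugation. Near the imaginary axis the conjecture fails, in both directions.

\begin{theorem}\label{th:false}
\begin{itemize}
\item[(i)] There are a bounded convex domain $\Omega\subset\R^2$ of class $C^{1,1/10}$, smooth except at one point, and numbers $e_1>e_2>\dots>0$ with the following property. For each $n$ there is a holomorphic branch of simple eigenvalues on a set $\{|\alpha|>R_n,\ \re\alpha>-|\alpha|^{1/2}\}$ satisfying
\[
\lambda(\alpha)=-\alpha^2-e_n\alpha^{20/11}+o(|\alpha|^{20/11}).
\]
\item[(ii)] Let $\Omega$ be the unit ball of $\R^N$ and $0<c<1/2$. Along any path to infinity on which $\re\alpha\leq c\log|\alpha|$, every branch converges to a Dirichlet eigenvalue.
\end{itemize}
\end{theorem}

Part (i) contradicts (b): infinitely many branches diverge along the imaginary axis, and even along paths with $\re\alpha\to-\infty$. Part (ii) contradicts (a).

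The real problem has a long history. The asymptotics of $\lambda_1$ go back to \cite{LOS,LZ}, and the effect of corners is described in \cite{LP}. On a general Lipschitz domain $\lambda_1/\alpha^2$ need not converge \cite{DP}. For smooth domains, lower order terms were found in \cite{HK,PP} and Weyl formulae in \cite{KKR}. For complex $\alpha$, the paper \cite{BKL} bounds the numerical range, shows that eigenvalue curves either diverge or approach the Dirichlet spectrum, and analyses intervals, boxes and balls. Quantum graphs are treated in \cite{KL}. We know of no earlier proof that a general domain has any eigenvalue near $-\alpha^2$ when $\arg\alpha\neq0$ is fixed.

Theorems~\ref{th:weyl} and~\ref{th:c1}(i) describe the spectrum for each $\alpha$ separately. For smooth domains whose mean curvature has non-degenerate maxima, we can also join the eigenvalues into infinitely many divergent branches, as (a) predicts. Let $H$ be the sum of the principal curvatures, positive for a ball, and let $H_0=\max H$.

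\begin{proposition}\label{prop:morse}
Suppose $\Omega$ is of class $C^\infty$ and the Hessian of $H$ is non-degenerate wherever $H=H_0$. Let $\omega_1\leq\omega_2\leq\dots$ be the eigenvalues of the direct sum, over these points, of the oscillators $-\Delta_y-\frac12\operatorname{Hess}H(y,y)$ on the tangent spaces. Along every path on which $\alpha\to\infty$ non-tangentially, there is for each $n$ a branch, defined for large $|\alpha|$, with
\[
\lambda(\alpha)=-\alpha^2-H_0\alpha+\omega_n\alpha^{1/2}+o(|\alpha|^{1/2}).
\]
If $\omega_n$ is simple, this branch is holomorphic for large $\alpha$ in the sector $|\arg\alpha|<\theta_0$.
\end{proposition}

\begin{remark}
Three questions remain open here. Theorem~\ref{th:c1} says nothing about a branch which can be followed along a non-real path but is not holomorphic in any sector. We do not know whether the eigenvalues in Theorem~\ref{th:weyl} can always be joined into branches along a given path. Nor do we decide whether (b) can fail for a $C^\infty$ boundary.
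\end{remark}

We prove Theorem~\ref{th:weyl} in Section~\ref{sec:weyl}, by continuing traces analytically from real parameters and counting the zeros of a determinant. Counting zeros by subharmonic bounds is a standard device in non-self-adjoint problems; see \cite{Sj}. The other results are proved in Sections~\ref{sec:c1}--\ref{sec:morse}. They rest on the Rellich--H\"ormander identity, which was used for real parameters in \cite{GKLP}. We use it for complex parameters and without complex conjugation, so that it compares the square of the Dirichlet-to-Neumann map with the boundary Laplacian.

\section{Proof of Theorem~\ref{th:weyl}}\label{sec:weyl}

We begin with notation. Put $d=N-1$ and $c_\Gamma=|\Gamma|/(2\pi)^d$. We write $\|\cdot\|$ for the norm of $L^2(\Gamma)$ and of operators on it, $\|\cdot\|_\Omega$ for the norm of $L^2(\Omega)$, and $\Sch_p$ for the Schatten classes. Powers are principal values. For $\lambda\notin[0,\infty)$ we write $\lambda=-\beta^2$ with $\re\beta>0$, and set
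\[
\rho=\rho(\beta)=\frac{|\beta|}{\re\beta},\qquad \mathcal E(u)^2=\|\nabla u\|_\Omega^2+|\beta|^2\|u\|_\Omega^2 .
\]
If $u\in H^1(\Omega)$, $\Delta u=\beta^2u$ and $\partial_\nu u\in L^2(\Gamma)$, then Green's formula gives
\begin{equation}\label{eq:energy}
(\re\beta)\,\mathcal E(u)^2=\re\Bigl(\bar\beta\int_\Gamma\bar u\,\partial_\nu u\Bigr),\qquad\text{so}\quad \mathcal E(u)^2\leq\rho\|u\|\,\|\partial_\nu u\|.
\end{equation}

Let $A_0$ be the Neumann Laplacian and $J$ the boundary trace. The Neumann-to-Dirichlet map is $B_\beta=J(A_0+\beta^2)^{-1}J^*$. For $t>0$ and $\re b>0$ put
\[
K_t(b)=tB_{tb},\qquad a(\xi,b)=(|\xi|^2+b^2)^{-1/2}.
\]
Note that $K_t(b)^*=K_t(\bar b)$. For $|\beta|\geq1$ we have the trace inequality $|\beta|\,\|u\|^2\leq C\mathcal E(u)^2$. Together with \eqref{eq:energy} it yields
\begin{equation}\label{eq:Knorm}
\|K_t(b)\|\leq C\rho(b)/|b|\qquad\text{if $t|b|\geq1$}.
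\end{equation}
The next lemma says that, as far as traces are concerned, $K_t(b)$ behaves like the multiplier $a(\xi,b)$.

\begin{lemma}\label{lem:traces}
Let $k\geq N$. As $t\to\infty$ we have $\|K_t(b)\|_{\Sch_N}^N\leq Ct^d$ and
\begin{equation}\label{eq:traces}
t^{-d}\tr\bigl(K_t(b_1)\cdots K_t(b_k)\bigr)\longrightarrow c_\Gamma\int_{\R^d}\prod_{j=1}^ka(\xi,b_j)\,d\xi,
\end{equation}
locally uniformly for $b,b_1,\dots,b_k$ in the open right half-plane.
\end{lemma}

\begin{proof}
First let the $b_j$ be real. The Neumann heat kernel $p_s$ is continuous on $\overline\Omega\times\overline\Omega$ and satisfies \cite[Theorem~3.2.9]{Dav}
\begin{equation}\label{eq:gauss}
0\leq p_s(x,y)\leq Cs^{-N/2}\exp(s-c|x-y|^2/s).
\end{equation}
Hence $\int_\Gamma p_s(x,y)\,d\sigma(y)\leq Cs^{-1/2}e^s$. With $x_{k+1}=x_1$, define
\[
Z_t(s_1,\dots,s_k)=t^{-d-k}\int_{\Gamma^k}\prod_{j=1}^kp_{s_j/t^2}(x_j,x_{j+1})\,d\sigma^k .
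\]
Bound the factor with the largest $s_j$ by its supremum and integrate the others in turn. This gives
\begin{equation}\label{eq:Z}
Z_t\leq C\prod_{j=1}^ks_j^{-\frac12-\frac d{2k}}e^{s_j/t^2},
\end{equation}
and the exponent of $s_j$ exceeds $-1$ because $k>d$. Now $K_t(b)=t^{-1}\int_0^\infty e^{-b^2s}P_{s/t^2}\,ds$, where $P_s=Je^{-sA_0}J^*\geq0$ has kernel $p_s$. So for large $t$ the left side of \eqref{eq:traces} equals
\[
\int_{(0,\infty)^k}e^{-\sum b_j^2s_j}Z_t(s)\,ds .
\]
Indeed, this is clear when the $s$-integrals are truncated to compact intervals, and \eqref{eq:Z} with $k=N$ shows that the truncated operators converge in $\Sch_N$. In particular $\|K_t(1)\|_{\Sch_N}^N\leq Ct^d$.

To find the limit of $Z_t$ we blow up at the boundary; compare \cite{Br}. Locally $\Gamma$ is the graph of a Lipschitz function, and almost every $x_1\in\Gamma$ lies over a Lebesgue point of its gradient. Dilate $\Omega$ by the factor $t$ about such a point. The graphs converge locally uniformly to the tangent plane. Their gradients, and hence the surface densities, converge in $L^1_{\rm loc}$. After flattening and even reflection, the dilated heat kernels solve in each space variable uniformly parabolic equations whose coefficients converge in $L^1_{\rm loc}$. By \eqref{eq:gauss} and the estimates of De Giorgi--Nash and Caccioppoli, a subsequence converges locally uniformly for $s>0$ to a solution of the Neumann heat equation in the tangent half-space. The limit has a Gaussian bound and unit mass, so it is the Neumann heat kernel of the half-space.

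On the boundary this kernel is the convolution kernel with symbol $(\pi s)^{-1/2}e^{-s|\xi|^2}$. Dominated convergence, based on \eqref{eq:gauss}, therefore gives
\[
Z_t(s)\longrightarrow c_\Gamma\int_{\R^d}\prod_{j=1}^k(\pi s_j)^{-1/2}e^{-s_j|\xi|^2}\,d\xi .
\]
Integrating in $s$ with the help of \eqref{eq:Z} proves \eqref{eq:traces} for real $b_j$.

For complex $b$, put $Y=t^{1/2}J(A_0+t^2)^{-1/2}$. Then $YY^*=K_t(1)$ and
\[
K_t(b)=Y(A_0+t^2)(A_0+t^2b^2)^{-1}Y^* .
\]
The middle factor is holomorphic in $b$ and locally bounded, uniformly in $t$. This proves the bound in $\Sch_N$. With \eqref{eq:Knorm} it shows that the left side of \eqref{eq:traces} is a locally bounded family of holomorphic functions of $(b_1,\dots,b_k)$. Vitali's theorem finishes the proof.
\end{proof}

Let $W(z)=(1-z)\exp\bigl(\sum_{k<N}z^k/k\bigr)$, so that $W(z)=1+O(z^N)$ at the origin. The regularised determinant
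\[
D(\alpha,\beta)={\det}_N(1-\alpha B_\beta)=\det W(\alpha B_\beta)
\]
is holomorphic for $\re\beta>0$. By the Birman--Schwinger principle \cite[Lemma~3.2 and Proposition~4.1]{Fr}, it vanishes at $\beta$ precisely when $-\beta^2$ is an eigenvalue of \eqref{eq:robin}, and the order of the zero is the algebraic multiplicity. With $t=|\alpha|$ and $\alpha/t\to\zeta$, define the subharmonic functions
\[
\phi_\alpha(b)=t^{-d}\log|D(\alpha,tb)|,\qquad \phi(b)=c_\Gamma\int_{\R^d}\log|W(\zeta a(\xi,b))|\,d\xi .
\]

\begin{lemma}\label{lem:det}
The $\phi_\alpha$ are locally uniformly bounded above, and $\limsup\phi_\alpha\leq\phi$ pointwise. On some non-empty open set, $\phi_\alpha\to\phi$.
\end{lemma}

\begin{proof}
Put $A=(\alpha/t)K_t(b)$. The first claim follows from the inequality $\log|\det_N(1-A)|\leq C\|A\|_{\Sch_N}^N$, see \cite[Theorem~9.2]{Si}.

Let $X=W(A)^*W(A)-1$ and $x(\xi)=|W(\zeta a(\xi,b))|^2-1$. Then $-1\leq X\leq C$ and $\|X\|_{\Sch_1}\leq Ct^d$. Each power $X^q$, $q\geq1$, is a series of words in $A$ and $A^*$ of length at least $N$. A word of length $k$ has trace norm at most $C^kt^d$, and $W$ is entire. So Lemma~\ref{lem:traces} applies term by term and gives $t^{-d}\tr X^q\to c_\Gamma\int x(\xi)^q\,d\xi$. By polynomial approximation,
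\[
t^{-d}\tr h(X)\longrightarrow c_\Gamma\int_{\R^d}h(x(\xi))\,d\xi
\]
whenever $h(x)/x$ is continuous. Take $h(x)=\log\max(1+x,\varepsilon)$ with $0<\varepsilon<1$. Then $2\log|D|=\tr\log(1+X)\leq\tr h(X)$, and letting $\varepsilon\to0$ proves the second claim.

Finally, suppose $\rho(b)<2$ and $|b|$ is large. Then $\|A\|\leq1/2$ by \eqref{eq:Knorm}, and $|a(\xi,b)|\leq1/2$. We may thus pass to the limit term by term in $\log D=-\sum_{k\geq N}\tr A^k/k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:weyl}]
Let $\Sigma$ be the set of $b$ such that $\zeta a(\xi,b)=1$ for some $\xi$. If $\re\zeta\leq0$, it is empty. Otherwise it consists of those $b$ for which $-b^2$ lies on the half-line $-\zeta^2+[0,\infty)$. In either case $\Sigma$ is a relatively closed null set with connected complement in the right half-plane, and $\phi$ is harmonic off $\Sigma$.

By Lemma~\ref{lem:det} and the compactness theorem for subharmonic functions \cite[Theorem~4.1.9]{Ho}, every subsequence of the $\phi_\alpha$ has a further subsequence converging in $L^1_{\rm loc}$ to a subharmonic function $\psi$. Along it, $\psi=\limsup\phi_\alpha$ almost everywhere. Hence, off $\Sigma$, the function $\psi-\phi$ is subharmonic, non-positive, and zero on an open set. By the maximum principle it vanishes. Thus $\phi_\alpha\to\phi$ in $L^1_{\rm loc}$, and so $\Delta\phi_\alpha\to\Delta\phi$ vaguely as positive measures.

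The measure $\Delta\phi_\alpha/2\pi$ gives mass $t^{-d}$ to each $b$ for which $-t^2b^2$ is an eigenvalue, counted with multiplicity. For fixed $\xi$, the function $W(\zeta a(\xi,b))$ has no zero if $\re\zeta\leq0$. If $\re\zeta>0$, its only possible zero is the simple one given by $-b^2=|\xi|^2-\zeta^2$. Testing both measures against $f(-b^2)$ proves the theorem.
\end{proof}

\section{Proof of Theorem~\ref{th:c1}}\label{sec:c1}

From now on $\Omega$ is of class $C^1$. For $\re\beta>0$ let $M=M_\beta$ be the Dirichlet-to-Neumann map: $Mg=\partial_\nu u$, where $\Delta u=\beta^2u$ and $u|_\Gamma=g$. By a theorem of Ne\v cas \cite[Theorem~4.24]{McL}, $Mg\in L^2(\Gamma)$ if and only if $g\in H^1(\Gamma)$. For functions on $\Gamma$, $\nabla$ is the tangential gradient. \emph{Products contain no complex conjugation unless it is shown.} Green's formula gives $\int_\Gamma gM\varphi=\int_\Gamma\varphi Mg$. We will study the bilinear form
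\[
Q_\beta(g,\varphi)=\int_\Gamma\bigl(Mg\,M\varphi-\beta^2g\varphi\bigr),\qquad g,\varphi\in H^1(\Gamma).
\]
The trace $g$ of an eigenfunction of \eqref{eq:robin} is never zero, since otherwise its extension by zero would be an analytic function with compact support. If $\lambda=-\beta^2$, then $Mg=\alpha g$, and the symmetry of $M$ gives
\begin{equation}\label{eq:eig}
Q_\beta(g,\varphi)=(\lambda+\alpha^2)\int_\Gamma g\varphi\qquad\text{for all $\varphi\in H^1(\Gamma)$.}
\end{equation}

\begin{lemma}\label{lem:rellich}
Let $V$ be a real Lipschitz vector field on $\overline\Omega$, and put $V_\nu=V\cdot\nu$ and $T=DV+DV^{\top}-(\divergence V)\,\mathrm{Id}$. Let $u,v$ solve $\Delta u=\beta^2u$, $\Delta v=\beta^2v$ with traces $g,\varphi\in H^1(\Gamma)$. Then
\begin{multline}\label{eq:rellich}
\int_\Gamma V_\nu\bigl(Mg\,M\varphi-\beta^2g\varphi-\nabla g\cdot\nabla\varphi\bigr)+(V\cdot\nabla g)M\varphi+(V\cdot\nabla\varphi)Mg\\
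=I:=\int_\Omega T\nabla u\cdot\nabla v-\beta^2(\divergence V)uv .
\end{multline}
Moreover, with $C$ depending only on $\Omega$,
\begin{gather}
|I|\leq C\rho\|DV\|_\infty\bigl(\|g\|\,\|Mg\|\,\|\varphi\|\,\|M\varphi\|\bigr)^{1/2},\label{eq:I}\\
\|Mg\|+\|\nabla g\|\leq C\min(\|Mg\|,\|\nabla g\|)+C(|\beta|+\rho)\|g\|.\label{eq:necas}
\end{gather}
\end{lemma}

\begin{proof}
For arbitrary smooth $u,v$, the divergence theorem applied to $(V\cdot\nabla u)\nabla v+(V\cdot\nabla v)\nabla u-(\nabla u\cdot\nabla v)V$ gives
\begin{multline}\label{eq:div}
\int_\Gamma V_\nu(\partial_\nu u\,\partial_\nu v-\nabla g\cdot\nabla\varphi)+(V\cdot\nabla g)\partial_\nu v+(V\cdot\nabla\varphi)\partial_\nu u\\
=\int_\Omega(V\cdot\nabla u)\Delta v+(V\cdot\nabla v)\Delta u+T\nabla u\cdot\nabla v .
\end{multline}
Smooth functions are dense, in the natural norm, among the functions in $H^1(\Omega)$ with Laplacian in $L^2(\Omega)$, trace in $H^1(\Gamma)$ and normal derivative in $L^2(\Gamma)$; see \cite{CD} and \cite[Appendix~A]{MS}. So \eqref{eq:div} holds for all such functions. For solutions, the first two terms on the right add up to $\beta^2V\cdot\nabla(uv)$, and an integration by parts gives \eqref{eq:rellich}. The bound \eqref{eq:I} follows from \eqref{eq:energy}.

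For \eqref{eq:necas}, use \eqref{eq:div} with $v=\bar u$ and a fixed smooth $V$ with $V_\nu\geq1/2$. The first two terms on the right are now
\[
\re(\beta^2)\,V\cdot\nabla|u|^2-2\im(\beta^2)\im(u\,V\cdot\nabla\bar u).
\]
Integrate the first by parts, and use $|\im\beta^2|\leq2|\beta|\re\beta$ in the second. By \eqref{eq:energy}, the right side of \eqref{eq:div} is bounded by
\[
C|\beta|^2\|g\|^2+C(1+\re\beta)\mathcal E(u)^2\leq C|\beta|^2\|g\|^2+C(\rho+|\beta|)\|g\|\,\|Mg\|.
\]
Young's inequality now bounds each of $\|Mg\|$ and $\|\nabla g\|$ in terms of the other, as claimed.
\end{proof}

Since $\nu$ is continuous, we may choose a smooth $V$ as close to $\nu$ on $\Gamma$ as we like. Lemma~\ref{lem:rellich} and Young's inequality then show that for every $\varepsilon>0$ there is $C_\varepsilon$ such that
\begin{equation}\label{eq:Q}
\Bigl|Q_\beta(g,\varphi)-\int_\Gamma\nabla g\cdot\nabla\varphi\Bigr|\leq\varepsilon\bigl(\|\nabla g\|^2+|\beta|^2\|g\|^2\bigr)+C_\varepsilon\rho^2\|g\|^2
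\end{equation}
for $\varphi\in\{g,\bar g\}$ and all $\beta$. This confines the spectrum to a neighbourhood of two half-lines.

\begin{lemma}\label{lem:encl}
For every $\varepsilon>0$ there is $C_\varepsilon$ such that, for all $\alpha\neq0$, every eigenvalue $\lambda\neq0$ satisfies
\[
\dist\bigl(\lambda+\alpha^2,[0,\infty)\bigr)\leq\varepsilon(|\alpha|^2+|\lambda|)\qquad\text{or}\qquad|\arg\lambda|\leq C_\varepsilon/|\alpha| .
\]
\end{lemma}

\begin{proof}
We may assume $\lambda=-\beta^2\notin[0,\infty)$. Let $g$ be the trace of an eigenfunction, with $\|g\|=1$. By \eqref{eq:necas}, $\|\nabla g\|\leq C(|\alpha|+|\beta|+\rho)$. Take $\varphi=\bar g$ in \eqref{eq:eig} and \eqref{eq:Q}. After adjusting $\varepsilon$ we obtain
\[
\bigl|\lambda+\alpha^2-\|\nabla g\|^2\bigr|\leq\tfrac\varepsilon2(|\alpha|^2+|\lambda|)+C_\varepsilon'\rho^2 .
\]
If $C_\varepsilon'\rho^2\leq\varepsilon|\alpha|^2/2$, the first alternative holds. Otherwise the second does, because $1/\rho=\sin(|\arg\lambda|/2)\geq|\arg\lambda|/\pi$.
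\end{proof}

We also need to identify finite limits of eigenvalues; compare \cite{BKL}. For an eigenfunction with $\|u\|_\Omega=1$ we have
\begin{equation}\label{eq:rayleigh}
\lambda=\|\nabla u\|_\Omega^2-\alpha\|u\|^2 .
\end{equation}

\begin{lemma}\label{lem:dir}
Suppose $|\alpha_j|\to\infty$, and that eigenvalues $\lambda_j$, with normalised eigenfunctions $u_j$, converge to $\mu\in\C$. If $|\alpha_j|\,\|u_j\|^2$ is bounded, then $\mu$ is a Dirichlet eigenvalue. This is the case whenever $\inf_j|\arg\alpha_j|>0$.
\end{lemma}

\begin{proof}
By \eqref{eq:rayleigh} the $u_j$ are bounded in $H^1(\Omega)$, and their traces tend to zero. Any weak limit is a normalised Dirichlet eigenfunction for $\mu$. If $|\arg\alpha_j|\geq\theta>0$, then \eqref{eq:rayleigh} gives $|\alpha_j|\,\|u_j\|^2\leq C_\theta|\lambda_j|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:c1}]
(i) The Robin form divided by $\alpha$ is closed and sectorial when $\re\alpha>0$, so the ordering makes sense. Put $t=|\alpha|$, $\zeta=\alpha/t$ and $z=\lambda_n/t^2$, and let $\varepsilon$ be small compared with $\cos\theta_0$. By Theorem~\ref{th:weyl}, for large $t$ at least $n$ eigenvalues lie within $\varepsilon t^2$ of $-\alpha^2$. Hence
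\[
\re(z/\zeta)\leq-\re\zeta+\varepsilon<0 .
\]
For large $t$ this excludes the second alternative in Lemma~\ref{lem:encl}. So $z=-\zeta^2+s+e$ with $s\geq0$ and $|e|\leq\varepsilon(2+s+|e|)$. The displayed inequality becomes $s\re\zeta\leq\varepsilon+|e|$. It follows that $s+|e|=O(\varepsilon)$.

(ii) By \eqref{eq:rayleigh}, $\im\lambda<0$ on $S$, so $-\arg\lambda$ is a positive harmonic function. On each closed subsector $S'$, Harnack's gradient estimate gives
\begin{equation}\label{eq:harnack}
|\alpha\lambda'(\alpha)/\lambda(\alpha)|\leq C|\arg\lambda(\alpha)|\qquad\text{for large $|\alpha|$.}
\end{equation}
Where $|\alpha|$ and $|\lambda|/|\alpha|^2$ are both large, Lemma~\ref{lem:encl} makes $|\arg\lambda|$ so small that the right side is at most $1$. At such points $|\lambda|/|\alpha|^2$ decreases along rays. Hence $\lambda=O(|\alpha|^2)$ on $S'$.

The functions $F_t(\zeta)=t^{-2}\lambda(t\zeta)$ therefore form a normal family on $\{\theta_1<\arg\zeta<\theta_2\}$ as $t\to\infty$. Let $F$ be a limit. By Lemma~\ref{lem:encl}, at each point either $F(\zeta)$ or $F(\zeta)+\zeta^2$ is real. So one of these two holomorphic functions is constant. The constant is zero, because $F(\zeta)=O(|\zeta|^2)$ along rays as $\zeta\to0$. Since $F_t$ depends continuously on $t$, either $F_t\to-\zeta^2$ or $F_t\to0$.

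In the first case $\lambda/(-\alpha^2)\to1$, and $\im F\leq0$ forces $\theta_2\leq\pi/2$. In the second case $\lambda=o(|\alpha|^2)$, whereas $\dist(\alpha^2,[0,\infty))\geq c|\alpha|^2$ on $S'$. Lemma~\ref{lem:encl} then gives $|\arg\lambda|\leq C/|\alpha|$, and \eqref{eq:harnack} gives $|(\log\lambda)'|\leq C|\alpha|^{-2}$. Thus $\lambda$ has a finite limit, and Lemma~\ref{lem:dir} identifies it.

(iii) For real $\alpha$ the eigenvalues and eigenfunctions form countably many analytic families \cite[Chapter~VII]{Ka}, and our branch must coincide with one of them. It satisfies $\lambda'=-\|u\|^2/\|u\|_\Omega^2<0$. If $\lambda$ is bounded below, then $\lambda'$ is integrable. So $\alpha_j\lambda'(\alpha_j)\to0$ along some sequence $\alpha_j\to\infty$, and Lemma~\ref{lem:dir} applies.

Otherwise write $\lambda=-\beta^2$ and regard $\alpha$ as a function of $\beta\to\infty$. Fix $\beta$ and choose $u$ real, with trace $g$ of norm one. Then
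\[
\frac{d\alpha}{d\beta}=2\beta\|u\|_\Omega^2=\frac d{db}\Big|_{b=\beta}\int_\Gamma gM_bg .
\]
The map $b\mapsto M_bg$ is holomorphic into $L^2(\Gamma)$, since it is holomorphic into $H^{-1/2}(\Gamma)$ and locally bounded in $L^2(\Gamma)$ by \eqref{eq:necas}. So $q(b)=Q_b(g,g)-\|\nabla g\|^2$ is holomorphic, and $q'(\beta)=2\alpha\,d\alpha/d\beta-2\beta$. On the disc $|b-\beta|\leq\beta/2$, the estimates \eqref{eq:Q} and \eqref{eq:necas} give $q=o(\alpha^2+\beta^2)$. By Cauchy's estimate, $w=\alpha^2/\beta^2$ therefore satisfies
\[
\beta\,\frac{dw}{d\beta}=2-2w+o(1)(1+w).
\]
This forces $w\to1$.
\end{proof}

\section{Proof of Theorem~\ref{th:false}}\label{sec:false}

The idea behind (i) is that a point of infinite curvature pushes some eigenvalues so far from the real axis that they stay isolated when $\alpha$ reaches the imaginary axis. Let $\Gamma$ be a closed convex curve with arc length $s$, whose curvature is
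\[
\kappa(s)=|s|^{-9/10}\qquad\text{for $0<|s|\leq s_0$,}
\]
and which is smooth away from $s=0$. For large $t=|\beta|$ put
\[
\eta=t^{-1/11},\qquad\ell=\eta^{10},\qquad\|g\|_\ell^2=\|g\|^2+\ell^2\|g'\|^2 .
\]
Then $\|g'\|\leq t\eta\|g\|_\ell$. Splitting $\Gamma$ at $|s|=\ell$ and using $\|g\|_\infty^2\leq C\ell^{-1}\|g\|_\ell^2$, we also get
\begin{equation}\label{eq:kappa}
t\int_\Gamma\kappa|g\varphi|\leq C\ell^{-2}\|g\|_\ell\|\varphi\|_\ell .
\end{equation}

\begin{lemma}\label{lem:eff}
Suppose $\rho\leq C_0\eta^{-2}$. Then for all $g,\varphi\in H^1(\Gamma)$,
\[
\Bigl|Q_\beta(g,\varphi)-\int_\Gamma(g'\varphi'-\beta\kappa g\varphi)\Bigr|\leq C\eta^{1/10}\ell^{-2}\|g\|_\ell\|\varphi\|_\ell .
\]
\end{lemma}

\begin{proof}
Assume $\|g\|_\ell=\|\varphi\|_\ell=1$, so that $\|Mg\|+\|M\varphi\|\leq Ct$ by \eqref{eq:necas}. Put $L=\eta^7$ and $\delta=L^{1/10}$, and note that $\eta\leq\delta$. Write $\nu=(\cos\Theta,\sin\Theta)$ with $\Theta'=\kappa$. Let $\Theta_L$ be linear on $[-L,L]$ and equal to $\Theta$ at $\pm L$ and outside this interval. Then $\vartheta=\Theta_L-\Theta$ satisfies $|\vartheta|\leq C\delta$, and $\kappa_L=\Theta_L'$ satisfies $|\kappa_L|\leq C\delta/L$. Extend $V=(\cos\Theta_L,\sin\Theta_L)$ to a Lipschitz field with $\|DV\|_\infty\leq C\delta/L$. Its normal and tangential components on $\Gamma$ are $\cos\vartheta$ and $\sin\vartheta$, and
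\begin{equation}\label{eq:DV}
\rho\|DV\|_\infty\leq C\delta\eta^{-9}.
\end{equation}

We first show that
\begin{equation}\label{eq:low}
\|(M-\beta)g\|\leq Ct\delta,
\end{equation}
and likewise for $\varphi$. Given $w\in L^2(\Gamma)$ of norm one, solve $(M+\beta)\psi=w$. This is possible by the Lax--Milgram lemma, since the corresponding form on $H^1(\Omega)$ is coercive after multiplication by $\bar\beta$. By \eqref{eq:energy}, $\re(\bar\beta\int_\Gamma\bar\psi M\psi)\geq0$. Hence $\|\psi\|\leq1/t$ and $\|M\psi\|\leq2$, and \eqref{eq:necas} gives $\|\psi'\|\leq C$. The symmetry of $M$ shows that $Q_\beta(g,\psi)=\int_\Gamma w\,(M-\beta)g$. On the other hand, \eqref{eq:rellich}, \eqref{eq:I} and \eqref{eq:DV} give
\[
|Q_\beta(g,\psi)|\leq C\bigl(\|g'\|+t\delta+\delta\eta^{-9}\bigr)\leq Ct\delta .
\]
This proves \eqref{eq:low}.

Now apply \eqref{eq:rellich} to $g$ and $\varphi$. By \eqref{eq:low}, the function $Mg\,M\varphi-\beta^2g\varphi$ has $L^1$ norm at most $Ct^2\delta$. Replacing $V_\nu=\cos\vartheta$ by $1$ therefore costs $O(t^2\delta^3)$. Again by \eqref{eq:low},
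\begin{align*}
\int_\Gamma\sin\vartheta\,(g'M\varphi+\varphi'Mg)&=\beta\int_\Gamma\sin\vartheta\,(g\varphi)'+O(t^2\delta^3)\\
&=\beta\int_\Gamma(\kappa-\kappa_L)\cos\vartheta\,g\varphi+O(t^2\delta^3).
\end{align*}
Here the term containing $\kappa_L$ is $O(t\delta/L)=O(\delta\ell^{-2})$. By \eqref{eq:kappa}, dropping $\cos\vartheta$ from the other term costs $O(\delta^2\ell^{-2})$. By \eqref{eq:I} and \eqref{eq:DV}, $|I|\leq Ct\delta\eta^{-9}=C\delta\ell^{-2}$. Since $t^2\delta^3=\eta^{1/10}\ell^{-2}$, the lemma follows.
\end{proof}

After rescaling by $\ell$ we are led to the operators
\[
h_\zeta=-\frac{d^2}{dx^2}-\zeta|x|^{-9/10}\qquad\text{on $L^2(\R)$},
\]
defined by their forms on $H^1(\R)$. The potential is form-compact, so the spectrum outside $[0,\infty)$ is discrete. It decays more slowly than $x^{-2}$, so $h_1$ has infinitely many negative eigenvalues $-e_1<-e_2<\dots$, and these are simple. Put $p=20/11$.

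\begin{lemma}\label{lem:model}
Let $|\arg\zeta|\leq\pi/2$ and $|\arg(-z)|<\pi/11$. If $z\zeta^p$ is an eigenvalue of $h_\zeta$, then $z=-e_n$ for some $n$.
\end{lemma}

\begin{proof}
We use the dilation argument of \cite{AC}. The family $\zeta^{-p}h_\zeta$ is holomorphic for $|\arg\zeta|<\pi$. By scaling, its members along each ray are unitarily equivalent. Its discrete eigenvalues are locally branches of analytic functions, and they are constant along rays, so they are locally constant. As $\arg\zeta$ is moved to $0$, the point $z$ never meets the essential spectrum $\zeta^{-p}[0,\infty)$, because $p\pi/2+\pi/11=\pi$. Hence $z$ is an eigenvalue of $h_1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:false}]
(i) Fix $n$. Take $r>0$ so small that the disc $|z+e_n|\leq r$ lies in $\{|\arg(-z)|<\pi/11\}$ and contains no other $-e_k$. We claim that no eigenvalue lies on the circle
\begin{equation}\label{eq:circle}
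\lambda=-\alpha^2+z\alpha^p,\qquad|z+e_n|=r,
\end{equation}
when $|\alpha|$ is large and $\re\alpha>-|\alpha|^{1/2}$. On this circle $\lambda=-\beta^2$ with
\[
\beta=\alpha-\tfrac12z\alpha^{9/11}+O(|\alpha|^{7/11}).
\]
Since $\frac9{11}\cdot\frac\pi2+\frac\pi{11}=\frac\pi2$, we have $\re\beta\geq c|\alpha|^{9/11}$. Thus $\rho\leq C\eta^{-2}$, and Lemma~\ref{lem:eff} applies.

Suppose the claim fails along a sequence $\alpha\to\infty$. We may assume that $\alpha/|\alpha|\to\zeta$ and $z\to z_0$. Normalise the traces of the eigenfunctions by $\|g\|_\ell=1$. The functions $G(x)=\ell^{1/2}g(\ell x)$ have $H^1$ norm one on circles of length $|\Gamma|/\ell$. By \eqref{eq:eig} and Lemma~\ref{lem:eff},
\begin{equation}\label{eq:scaled}
\int\bigl(G'\Phi'-\zeta U_\ell G\Phi-z_0\zeta^pG\Phi\bigr)\,dx=o(1)\|\Phi\|_{H^1},
\end{equation}
uniformly in $\Phi$. Here $U_\ell(x)=t\ell^2\kappa(\ell x)$ equals $|x|^{-9/10}$ for $|x|\leq s_0/\ell$ and is $O(\eta^9)$ elsewhere. Any local weak limit of the $G$ lies in $H^1(\R)$ and solves $h_\zeta G=z_0\zeta^pG$. By Lemma~\ref{lem:model} it is zero. So $G\to0$ locally uniformly, and $\int U_\ell|G|^2\to0$. Taking $\Phi=\bar G$ in \eqref{eq:scaled} gives $\int|G'|^2-z_0\zeta^p\int|G|^2\to0$. This contradicts the normalisation, since $z_0\zeta^p\notin[0,\infty)$. The claim is proved.

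Next we count the eigenvalues inside \eqref{eq:circle} for real $\alpha$. For $\beta>0$ the operator $M_\beta$ is positive and self-adjoint, with eigenvalues $\sigma_1(\beta)\leq\sigma_2(\beta)\leq\dots$. The numbers $\sigma_k^2-\beta^2$ are the min-max values of $Q_\beta$. The $k$th min-max value of $\int(G'^2-U_\ell G^2)$ tends to $-e_k$: cut-off eigenfunctions of $h_1$ give the upper bound, and the compactness argument above gives the lower bound. By Lemma~\ref{lem:eff},
\[
\sigma_k(\beta)^2=\beta^2-(e_k+o(1))\beta^p .
\]
Splitting $H^1(\Omega)$ into $H_0^1(\Omega)$ and the solutions of $\Delta u=\beta^2u$ shows that
\begin{equation}\label{eq:dual}
\#\{k:\lambda_k(\alpha)<-\beta^2\}=\#\{k:\sigma_k(\beta)<\alpha\}.
\end{equation}
For $\beta^2=\alpha^2-z\alpha^p$ with $z<0$ we have $\sigma_k^2-\alpha^2=(-e_k-z+o(1))\alpha^p$. Taking $z=-e_n\pm r$ in \eqref{eq:dual}, we find exactly one eigenvalue inside \eqref{eq:circle}.

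For large $R$ the set $\{|\alpha|>R,\ \re\alpha>-|\alpha|^{1/2}\}$ is connected. By the claim, the Riesz projection for the circle \eqref{eq:circle} is continuous on this set, so it has rank one throughout. The enclosed eigenvalue is therefore simple and holomorphic in $\alpha$. As $r$ may be taken arbitrarily small, it has the stated asymptotics.

(ii) By separation of variables, $\lambda=k^2$ is an eigenvalue if and only if, for some integer $m\geq0$,
\[
\alpha=F_m(k):=1-\frac N2+\frac{kJ_\mu'(k)}{J_\mu(k)},\qquad\mu=m+\frac N2-1 .
\]
Each $F_m$ is meromorphic in $\lambda$. A branch satisfies one of these countably many relations on an open set, and hence everywhere by analytic continuation. So $m$ is fixed along the path.

Write $k=x+iy$ with $x\geq0$, and put $\omega=k-\mu\pi/2-\pi/4$. Hankel's expansions give $F_m(k)=-k\tan\omega+O(1)$ as $|k|\to\infty$, provided $\omega$ stays away from the poles of the tangent. On the lines $x=\mu\pi/2+j\pi$ we have $\tan\omega=(-1+i\sinh2y)/\cosh2y$. There $|F_m|=|k|+O(1)$, and
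\[
\re F_m=\frac{x+y\sinh2y}{\cosh2y}+O(1)\geq xe^{-2|y|}+|y|-C\geq\tfrac12\log|k|-C'.
\]
The last step is clear if $|y|\geq\frac12\log|k|$. Otherwise $x\geq|k|/2$, and we minimise over $y$. For large $j$ we thus have $\re F_m>c\log|F_m|$ on the whole line, so the branch cannot cross it. Hence $x$ stays bounded along the path.

If $x$ is bounded and $|y|\to\infty$, then $F_m=|y|+O(1)$, which is again incompatible with $\re\alpha\leq c\log|\alpha|$. So the branch is bounded. Its set of limit points is connected and, by Lemma~\ref{lem:dir}, lies in the Dirichlet spectrum. It is therefore a single point.
\end{proof}

\section{Proof of Proposition~\ref{prop:morse}}\label{sec:morse}

We follow the scheme of the previous section, with a different length scale. Let $t=|\beta|$ be large, and now put $\ell=t^{-1/4}$ and $\|g\|_\ell^2=\|g\|^2+\ell^2\|\nabla g\|^2$. The next lemma is a complex counterpart of the effective operator of \cite{PP}.

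\begin{lemma}\label{lem:smooth}
Suppose $\Omega$ is smooth and $\rho\leq C_0$. Then for all $g,\varphi\in H^1(\Gamma)$,
\[
\Bigl|Q_\beta(g,\varphi)-\int_\Gamma(\nabla g\cdot\nabla\varphi-\beta Hg\varphi)\Bigr|\leq Ct^{1/4}\|g\|_\ell\|\varphi\|_\ell .
\]
\end{lemma}

\begin{proof}
Assume $\|g\|_\ell=\|\varphi\|_\ell=1$. Let $\tau$ be the signed distance to $\Gamma$, negative in $\Omega$. Let $\chi(\tau)$ be a cut-off equal to $1$ near $\Gamma$ and supported in a thin collar. Use \eqref{eq:rellich} with $V=\chi(\tau)\nabla\tau$. Since $V=\nu$ on $\Gamma$, we only need to show that $I=-\beta\int_\Gamma Hg\varphi+O(t^{1/4})$.

Extend $g$ to the collar so that it is constant along normals, and put $u_0=\chi(\tau)e^{\beta\tau}g$. Then $\|u_0\|_\Omega\leq Ct^{-1/2}$, and $\nabla u_0=\beta u_0\nabla\tau+X$ with $\|X\|_\Omega\leq Ct^{-1/4}$. For $w\in H_0^1(\Omega)$, an integration by parts gives
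\[
\int_\Omega\nabla u_0\cdot\nabla w+\beta^2u_0w=\int_\Omega X\cdot\nabla w-\beta(X\cdot\nabla\tau+u_0\Delta\tau)w=O(t^{-1/4})\mathcal E(w).
\]
Taking $w=\overline{u-u_0}$ and using $\rho\leq C_0$, we get $\mathcal E(u-u_0)\leq Ct^{-1/4}$. Define $v_0$ from $\varphi$ in the same way. In $I$ we may then replace $\nabla u$ and $u$ by $\beta u_0\nabla\tau$ and $u_0$, and likewise for $v$, at a cost $O(t^{1/4})$.

Near $\Gamma$ we have $DV\,\nabla\tau=0$, $\divergence V=H+O(\tau)$ and $dx=(1+O(\tau))\,d\sigma\,d\tau$. Therefore
\[
I=-2\beta^2\int_\Gamma Hg\varphi\int_{-\infty}^0e^{2\beta\tau}\,d\tau+O(t^{1/4})=-\beta\int_\Gamma Hg\varphi+O(t^{1/4}).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:morse}]
Fix $n$, and let $r>0$ be smaller than the distance from $\omega_n$ to the other values $\omega_k\neq\omega_n$. We claim that for large $\alpha$ with $|\arg\alpha|\leq\theta_0$ no eigenvalue lies on the circle
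\begin{equation}\label{eq:circle2}
\lambda=-\alpha^2-H_0\alpha+z\alpha^{1/2},\qquad|z-\omega_n|=r .
\end{equation}
On this circle $\beta=\alpha+O(1)$. By \eqref{eq:eig} and Lemma~\ref{lem:smooth}, the trace $g$ of an eigenfunction would satisfy
\[
\int_\Gamma\nabla g\cdot\nabla\varphi+\alpha(H_0-H)g\varphi-z\alpha^{1/2}g\varphi=O(t^{1/4})\|g\|_\ell\|\varphi\|_\ell .
\]
Normalise $\|g\|=1$, put $\varphi=\bar g$ and take real parts. This gives
\[
\|\nabla g\|^2+t\int_\Gamma(H_0-H)|g|^2\leq Ct^{1/2}.
\]

Suppose such eigenfunctions exist along a sequence with $\alpha/|\alpha|\to\zeta$ and $z\to z_0$. Then their mass concentrates at the maxima of $H$. In normal coordinates $y$ dilated by $1/\ell$ about these points, they are bounded in $H^1$ and have bounded second moments. So at one of the maxima a subsequence has a non-zero limit $G$, which solves
\[
-\Delta G-\tfrac\zeta2\operatorname{Hess}H(y,y)\,G=z_0\zeta^{1/2}G .
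\]
By the dilation argument of Lemma~\ref{lem:model}, $z_0$ is one of the $\omega_k$. This contradiction proves the claim.

For real $\beta$, Lemma~\ref{lem:smooth} and the harmonic approximation give
\[
\sigma_k(\beta)^2=\beta^2-H_0\beta+(\omega_k+o(1))\beta^{1/2}.
\]
As before, cut-off eigenfunctions give the upper bound and the compactness argument gives the lower bound. By \eqref{eq:dual}, for large real $\alpha$ the number of eigenvalues inside \eqref{eq:circle2} equals the multiplicity of $\omega_n$. By the claim this number is the same for all large $\alpha$ in the sector.

The enclosed eigenvalues are thus the roots of a monic polynomial whose coefficients are holomorphic in $\alpha$. They form branches which can be followed continuously along any path in the sector, and a single holomorphic branch if $\omega_n$ is simple. Letting $r\to0$ gives the asymptotics.
\end{proof}

\end{document}
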